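\documentclass{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\problem}[3]{\begin{quote}#1\nopagebreak\\
Instance: #2\\ Question: #3\end{quote}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\del}{\backslash}
\newcommand{\F}{\mathbb{F}_{2}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ty}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Rk}{\ty{Rk}}
\newcommand{\Ind}{\ty{Ind}}
\newcommand{\Spn}{\ty{Sp}}
\newcommand{\Ba}{\ty{Ba}}
\newcommand{\Fl}{\ty{Fl}}
\newcommand{\Ci}{\ty{Ci}}
\newcommand{\Hy}{\ty{Hy}}
\newcommand{\NSC}{\ty{Nsc}}
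\newcommand{\DHy}{\ty{Dh}}
\newcommand{\CF}{\ty{Cf}}
\newcommand{\hyp}{\mathrm{FPT}\neq\#\mathrm{W}[1]}

\title{The cost of converting between non-succinct descriptions of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Mayhew considered ten ways of describing a matroid by a list of sets,
and determined which of the ninety conversions between them take
polynomial time.
We strengthen this classification in three ways.
Every conversion can be carried out in incremental polynomial time, so
the length of the output is the only obstruction, on any class of
matroids.
We find the worst-case cost of every conversion up to a constant factor
in the exponent; five rates of growth occur.
Assuming $\hyp$, we also determine exactly when any specified entry of
one list can be computed from another list in polynomial time.
In addition, we settle the open cases of Mayhew's classification of
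$3$-matroid intersection, and two of the three open cases for detecting
a fixed minor.
\end{abstract}

\section{Introduction}

A matroid can be given to an algorithm as a list of its bases, its
circuits, its flats, or the members of some other family.
Mayhew~\cite{mayhew} studied ten such types of input, and ordered them
according to whether one can be converted into another in polynomial
time (see also the survey~\cite{kotek}).
His main theorem determines this order.
Of the ninety conversions, thirty-two take polynomial time.
The other fifty-eight are ruled out by examples in which the output is
too long to write down.

This leaves three questions.
Is a conversion easy whenever its output happens to be short?
How expensive is it in the worst case?
If the output is long, can we still compute its length, or look up one
of its entries?
Theorem~\ref{main} answers each question for all ninety conversions.

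The answer to the first is always yes.
In fact, eighty-two of the conversions can be performed with polynomial
delay in polynomial space.
For the other eight we obtain only incremental polynomial time.
As for the second question, on inputs of length $\ell$ the optimal cost
is one of
\[
\ell^{\Theta(1)},\qquad \ell^{\Theta(\log \ell)},\qquad
2^{\Theta(\ell^{1/3})},\qquad 2^{\Theta(\ell^{1/2})},\qquad
2^{\Theta(\ell)}.
\]
The third question reveals a difference between the three maximal types
in Mayhew's order.
From the cyclic flats we can look up any entry of any other list in
polynomial time.
From the non-spanning circuits or the dependent hyperplanes we cannot
even compute the length of another list, apart from the list of all
subsets.
This negative statement assumes that $\hyp$.
All our other results are unconditional.

We build on several earlier results.
Seymour~\cite{seymour}, and Khachiyan, Boros, Elbassioni, Gurvich, and
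Makino~\cite{khachiyan}, showed how to generate hyperplanes and circuits
from an independence oracle, and Montina~\cite{montina} gave an
output-sensitive algorithm for flats.
No such oracle algorithm exists for non-spanning circuits, dependent
hyperplanes, or cyclic flats, since exponentially many queries are needed
to distinguish $U_{k,2k}$ from the matroids having one fewer basis.
Eberhardt~\cite{eberhardt}, using a formula of Plesken and
B\"achler~\cite{plesken}, computed the Tutte polynomial by a recursion on
the lattice of cyclic flats.
Bonin and Kung~\cite{bonin} showed that the same data determine many
other invariants, including the numbers of circuits and cocircuits.
Our look-up algorithm is a version of Eberhardt's recursion in which
elements may be prescribed or forbidden.
Brand and Roth~\cite{brand}, and Bj\"orklund and Kaski~\cite{bjorklund},
proved hardness results for counting in represented matroids of small
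rank.
Our reductions must in addition keep the entire list of hyperplanes
short.

After proving the main theorem we turn to two problems whose complexity
was left open in~\cite{mayhew} for some types of input.
We show that $3$-matroid intersection is in P for flats and is
NP-complete for cyclic flats.
We also show that a fixed minor can be detected in polynomial time from
the non-spanning circuits or the dependent hyperplanes.

Undefined terms can be found in Oxley~\cite{oxley} or in Garey and
Johnson~\cite{garey}.

\section{Inputs and conversions}
\label{inputs}

Throughout, $M$ is a matroid with rank function $r$ on the non-empty set
$E=\{1,\ldots,n\}$.
The ten types of input, with our abbreviations, are
\ty{Rank} (\Rk), \ty{Independent Sets} (\Ind),
\ty{Spanning Sets} (\Spn), \ty{Bases} (\Ba), \ty{Flats} (\Fl),
\ty{Circuits} (\Ci), \ty{Hyperplanes} (\Hy),
\ty{Non-Spanning Circuits} (\NSC),
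\ty{Dependent Hyperplanes} (\DHy), and \ty{Cyclic Flats} (\CF).
A flat is \emph{cyclic} if it is a union of circuits.

For a type $\I$, the description $(M,\I)$ gives $n$ in unary and lists
the characteristic vectors of the relevant sets.
The \Rk\ description lists all subsets of $E$.
In the \Rk\ and \CF\ descriptions each set comes with its rank, and the
\NSC\ and \DHy\ descriptions also state $r(M)$.
A description with $t$ entries occupies $\Theta(n(t+1))$ symbols, so we
define its \emph{length} to be $|(M,\I)|=n(t+1)$.

We write $\I\leq\J$ if $(M,\J)$ can be computed from $(M,\I)$ in
polynomial time.

\begin{theorem}[Mayhew~\cite{mayhew}]
\label{order}
The relation $\leq$ is the reflexive and transitive closure of
\begin{gather*}
\Rk\leq\Spn,\,\Ind;\qquad \Spn\leq\Ba;\qquad \Ind\leq\Ba,\,\Fl;\qquad
\Ba\leq\Ci,\,\Hy,\,\CF;\\
\Fl\leq\Hy,\,\CF;\qquad \Ci\leq\NSC;\qquad \Hy\leq\DHy.
\end{gather*}
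\end{theorem}

Complementing the listed sets, and adjusting any ranks, turns a
description of $M$ of any type other than \Fl\ into a description of
$M^{*}$.
This operation exchanges \Ind\ with \Spn, \Ci\ with \Hy, and \NSC\ with
\DHy, and it preserves \Rk, \Ba, and \CF.
The complements of the flats of $M$ are the unions of circuits of
$M^{*}$.

Each description allows us to compute ranks and closures in polynomial
time.
By Theorem~\ref{order} and duality, it is enough to see this for \CF\ and
\NSC.
The rank of $X$ is the minimum of $r(Z)+|X-Z|$ over all cyclic flats $Z$.
Also, $X$ is independent if and only if $|X|\leq r(M)$ and $X$ contains
no non-spanning circuit.

\begin{definition}
An algorithm that lists a family without repetition runs in
\emph{incremental polynomial time} if, for each $j$, it has produced $j$
entries or halted within time polynomial in $j$ and the input length.
It has \emph{polynomial delay} if the time before the first entry,
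between consecutive entries, and after the last entry is polynomial in
the input length.
Space bounds do not include the output.

We say that $\I$ gives \emph{direct access} to $\J$ if there is a
polynomial-time algorithm that takes $(M,\I)$ and an integer $j$ in
binary, and returns the number of entries of $(M,\J)$ together with the
$j$th entry in lexicographic order, if it exists.
\end{definition}

Direct access clearly allows us to list $(M,\J)$ with polynomial delay
in polynomial space.
We shall use the following theorem.

\begin{theorem}[Seymour~\cite{seymour}; Khachiyan et al.~\cite{khachiyan}]
\label{generate}
Given an independence oracle for an $n$-element matroid, its circuits can
be listed without repetition in such a way that, for each $j$, the
algorithm has produced $j$ circuits or halted within time polynomial in
$n$ and $j$.
\end{theorem}

If $X$ and $Y$ are disjoint, we say that a set \emph{fits} $(X,Y)$ when
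it contains $X$ and avoids $Y$.
The next observation is the usual backtracking method
(see~\cite{read}).

\begin{proposition}
\label{backtrack}
Suppose that the input determines a family $\mathcal{F}$ of subsets of a
given ordered set.
If we can decide in polynomial time whether some member of $\mathcal{F}$
fits a given pair $(X,Y)$, then we can list $\mathcal{F}$ with polynomial
delay in polynomial space.
If we can count these members in polynomial time, then we can find the
$j$th member of $\mathcal{F}$ in polynomial time.
\end{proposition}

\begin{proof}
Consider the binary tree of prefixes of characteristic vectors.
For the first statement, search it depth first, entering only those
subtrees that contain a member of $\mathcal{F}$.
For the second, descend from the root, using the counts to choose the
subtree that contains the required member.
\end{proof}

\section{A finer comparison of inputs}

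For types $\I$ and $\J$, let
\[
\beta_{\I,\J}(\ell)=\max\{\,|(M,\J)| : |(M,\I)|\leq\ell\,\}.
\]

\begin{theorem}
\label{main}
Let $\I$ and $\J$ be distinct types from Section~\ref{inputs}.
\begin{enumerate}[\upshape (i)]
\item Given $(M,\I)$, we can list $(M,\J)$ in incremental polynomial
time.
We can do so with polynomial delay in polynomial space, except possibly
when one of the two types is in $\{\Ci,\NSC\}$ and the other is in
$\{\Hy,\DHy\}$.
\item The function $\beta_{\I,\J}$ grows as shown in Table~\ref{costs}.
Some conversion algorithm has a worst-case running time that satisfies
the same estimate.
\item If $\I\leq\CF$, or $\I\leq\J$, or $\J=\Rk$, then $\I$ gives direct
access to $\J$.
In every other case, assuming $\hyp$, the number of entries of $(M,\J)$
cannot be computed from $(M,\I)$ in polynomial time.
\end{enumerate}
\end{theorem}

\begin{table}[htb]
\centering
\begin{tabular}{l|cccccccccc}
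 &\Rk&\Ind&\Spn&\Ba&\Fl&\Ci&\Hy&\NSC&\DHy&\CF\\ \hline
\Rk &--&P&P&P&P&P&P&P&P&P\\
\Ind&1&--&1&P&P&P&P&P&P&P\\
\Spn&1&1&--&P&1&P&P&P&P&P\\
\Ba &1&1&1&--&1&P&P&P&P&P\\
\Fl &1&Q&1&Q&--&Q&P&Q&P&P\\
\Ci &1&1&1/2&1/2&1&--&1/3&P&1/3&1/2\\
\Hy &1&1/2&1&1/2&1/2&1/3&--&1/3&P&1/2\\
\NSC&1&1&1&1&1&1&1&--&1&1/2\\
\DHy&1&1&1&1&1&1&1&1&--&1/2\\
\CF &1&1&1&1&1&1&1&1&1&--
\end{tabular}
\caption{The cost of converting from the row type to the column type.
Here P means $\ell^{\Theta(1)}$, Q means $\ell^{\Theta(\log\ell)}$, and a
number $\alpha$ means $2^{\Theta(\ell^{\alpha})}$.}
\label{costs}
\end{table}

Theorem~\ref{order} amounts to locating the entries P in the table.
Part~(i) immediately gives a criterion that is valid for every class of
matroids.

\begin{corollary}
Let $\mathcal{M}$ be any class of matroids.
Conversion from $\I$ to $\J$ can be performed in polynomial time on
$\mathcal{M}$ if and only if $|(M,\J)|$ is bounded by a polynomial in
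$|(M,\I)|$ for $M\in\mathcal{M}$.
\end{corollary}

We prove Theorem~\ref{main} through a sequence of lemmas.
The algorithms come first, then the estimates in the table, and then the
hardness results.

\begin{lemma}
\label{access}
\ty{Cyclic Flats} gives direct access to every type.
\end{lemma}

\begin{proof}
This is clear for \Rk\ and \CF.
Fix disjoint sets $X,Y\subseteq E$.
By Proposition~\ref{backtrack}, it suffices to count the entries of each
other type that fit $(X,Y)$.

Let $\ZZ$ be the set of cyclic flats.
For $Z\in\ZZ$ and $W\in\ZZ\cup\{E\}$ with $Z\subseteq W$, put
$M[Z,W]=(M|W)/Z$.
Call a subset of $W-Z$ \emph{admissible} if it contains $X\cap(W-Z)$ and
avoids $Y$.
Define three polynomials by summing $x^{|T|}$ over admissible subsets $T$
of $W-Z$.
For $A_{Z,W}$ we take all such sets, for $S_{Z,W}$ those that span
$M[Z,W]$, and for $P_{Z,W}$ those that are independent flats of $M[Z,W]$.
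Then $S_{Z,Z}=P_{Z,Z}=1$ and
\[
A_{Z,W}=x^{|X\cap(W-Z)|}(1+x)^{|W-(Z\cup X\cup Y)|}.
\]

For a flat $F$, let $\cyc(F)$ be the cyclic flat obtained by removing the
coloops of $M|F$.
Given $T\subseteq W-Z$, put $F=\cl(Z\cup T)$ and $Z'=\cyc(F)$.
Then $Z\subseteq Z'\subseteq W$.
Every coloop of $M|F$ lies in $T$.
Hence $T_{1}=T\cap Z'$ spans $M[Z,Z']$, and $T_{2}=T-Z'=F-Z'$ is an
independent flat of $M[Z',W]$.
Conversely, suppose that $Z'\in\ZZ$ lies between $Z$ and $W$, and that
$T_{1}$ and $T_{2}$ have these two properties.
Then $\cl(Z\cup T_{1}\cup T_{2})=Z'\cup T_{2}$, and the coloops of this
flat are exactly the elements of $T_{2}$.
Thus $T\mapsto(Z',T_{1},T_{2})$ is a bijection.
It respects admissibility, so
\begin{equation}
\label{recursion}
A_{Z,W}=\sum_{Z'\in\ZZ,\ Z\subseteq Z'\subseteq W}S_{Z,Z'}\,P_{Z',W}.
\end{equation}

We compute all the $P_{Z,W}$, and the $S_{Z,W}$ with $W\in\ZZ$, in order
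of increasing $|W-Z|$.
Let $Z\neq W$.
If $W\notin\ZZ$, then $P_{Z,W}$ is the only unknown
in~\eqref{recursion}.
If $W\in\ZZ$, then~\eqref{recursion} yields $S_{Z,W}+P_{Z,W}$, and, as
in~\cite{eberhardt}, we separate the summands by degree.
Put $\rho=r(W)-r(Z)$.
Spanning sets of $M[Z,W]$ have at least $\rho$ elements.
Independent flats have fewer, for otherwise $W-Z$ would be independent in
$M/Z$ and would consist of coloops of $M|W$.
There are $O(|\ZZ|^{2})$ polynomials, with degrees at most $n$ and
coefficients at most $2^{n}$, so the computation takes polynomial time.

The flats that fit $(X,Y)$ are uniquely expressible as $Z\cup T$, where
$Z\in\ZZ$ avoids $Y$ and $T$ is counted by $P_{Z,E}$.
Such a flat has size $|Z|+|T|$ and rank $r(Z)+|T|$.
We can therefore count these flats by size and rank.
This deals with \Fl, \Hy, and \DHy, and by duality with \Ci\ and \NSC.

Finally, apply the bijection with $Z=\cl(\emptyset)$ and $W=E$.
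A set that fits $(X,Y)$ corresponds to a choice of $Z'\in\ZZ$, sets
$T_{1}$ and $T_{2}$ counted by $S_{Z,Z'}$ and $P_{Z',E}$, and a set
$T_{0}$ with $X\cap Z\subseteq T_{0}\subseteq Z-Y$.
Its size is $|T_{0}|+|T_{1}|+|T_{2}|$ and its rank is $r(Z')+|T_{2}|$.
So these sets too can be counted by size and rank, which deals with \Ind,
\Spn, and \Ba.
\end{proof}

The positive half of Theorem~\ref{main}(iii) follows, since the cases
$\I\leq\J$ and $\J=\Rk$ are immediate.

\begin{lemma}
\label{easy}
From any description we can list the \Ind, \Spn, \Ba, and \Fl\
descriptions with polynomial delay in polynomial space.
\end{lemma}

\begin{proof}
Some independent set fits $(X,Y)$ exactly when $X$ is independent, and
some spanning set does so exactly when $E-Y$ spans.
Some basis fits exactly when both conditions hold, and some flat fits
exactly when $\cl(X)\cap Y=\emptyset$.
Apply Proposition~\ref{backtrack}.
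\end{proof}

\begin{lemma}
\label{delay}
Given $(M,\NSC)$, we can list the circuits of $M$, and also its cyclic
flats, with polynomial delay in polynomial space.
\end{lemma}

\begin{proof}
Let $C_{1},\ldots,C_{t}$ be the non-spanning circuits.
We first show how to decide whether a circuit fits $(X,Y)$.
If $X$ is dependent, we simply test whether $X$ is a circuit.
Suppose that $X$ is independent.
For each circuit $C'$ of $M/X\del Y$, the set $C'\cup X$ has nullity one
in $M$, and its unique circuit $C$ satisfies $C-X=C'$.
Every circuit that fits $(X,Y)$ arises in this way.
If $C$ does not contain $X$, then $|C|<|C'\cup X|\leq r(M)+1$, so $C$ is
non-spanning.
Thus at most $t$ choices of $C'$ fail.
It suffices to inspect the first $t+1$ circuits of $M/X\del Y$, or all of
them if there are fewer.
By Theorem~\ref{generate} this takes polynomial time, so
Proposition~\ref{backtrack} applies.

For $T\subseteq\{1,\ldots,t\}$, let $Z_{T}=\cl(\bigcup_{i\in T}C_{i})$.
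These sets are cyclic flats, and they include every cyclic flat except
possibly $E$.
Call $T$ \emph{closed} if $T=\{i: C_{i}\subseteq Z_{T}\}$.
Each flat of the form $Z_{T}$ comes from exactly one closed set.
Some closed set fits a pair $(P,Q)$ of disjoint index sets if and only if
no $C_{i}$ with $i\in Q$ lies in $Z_{P}$.
We list the closed sets by Proposition~\ref{backtrack} and output the
corresponding flats other than $E$, with their ranks.
We then output $E$ if $M$ has no coloops.
\end{proof}

\begin{lemma}
\label{incremental}
Given $(M,\DHy)$, we can list the circuits of $M$, and also its
non-spanning circuits, in incremental polynomial time.
\end{lemma}

\begin{proof}
For circuits this is Theorem~\ref{generate}.
A circuit is non-spanning exactly when it lies in one of the dependent
hyperplanes $H_{1},\ldots,H_{t}$.
Apply Theorem~\ref{generate} to each $M|H_{i}$ in turn, suppressing
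circuits that have already appeared.
Until $j$ distinct circuits have been output, none of the $t$ runs has
produced $j$ circuits.
The time bound follows.
\end{proof}

This proves Theorem~\ref{main}(i).
Indeed, Lemma~\ref{access} covers the six types $\I\leq\CF$.
As $\Ci\leq\NSC$ and $\Hy\leq\DHy$, the other four types are covered by
Lemma~\ref{easy}, together with Lemmas~\ref{delay} and~\ref{incremental}
and their duals.

By part~(i), each conversion can be done in time polynomial in
$\ell+\beta_{\I,\J}(\ell)$.
The entries P in Table~\ref{costs} come from Theorem~\ref{order}.
To prove part~(ii), it remains to estimate $\beta_{\I,\J}$ for the other
entries.
This function is non-decreasing, so a sequence of matroids with input
length $O(k^{a})$ and output length $2^{\Omega(k)}$ gives the lower bound
$2^{\Omega(\ell^{1/a})}$.
For upper bounds we use the fact that, for fixed $a\geq1$ and
$1\leq s\leq n$,
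\begin{equation}
\label{binomial}
\log\sum_{j\leq s}\binom{n}{j}\leq s\log\frac{en}{s}
=O\bigl(s(n/s)^{1/a}\bigr)=O\bigl((ns^{a-1})^{1/a}\bigr).
\end{equation}
When $s=0$ the left side is zero.

\begin{lemma}
The entries $1$ in Table~\ref{costs} are correct.
\end{lemma}

\begin{proof}
No list has more than $2^{n}\leq2^{\ell}$ entries.
The matroid $U_{0,k}$ has one independent set, one basis, one flat, and
no hyperplanes, but it has $2^{k}$ spanning sets.
The matroid $U_{k,k}$ has one spanning set, one basis, and no circuits,
but it has $2^{k}$ independent sets and $2^{k}$ flats.
Both have $2^{k}$ subsets.
These examples cover the first seven rows.

The matroid $U_{k,2k}\oplus U_{0,1}$ has one non-spanning circuit and two
cyclic flats, while its other eight lists have $2^{\Omega(k)}$ entries.
Its dual has one dependent hyperplane and two cyclic flats, and again the
other eight lists have $2^{\Omega(k)}$ entries.
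This covers the last three rows.
\end{proof}

\begin{lemma}
The entries $1/2$ in Table~\ref{costs} are correct.
\end{lemma}

\begin{proof}
The direct sum of $k$ copies of $U_{1,2}$ has $2k$ elements, $k$
circuits, and $k$ hyperplanes.
It has $2^{k}$ bases and $2^{k}$ cyclic flats, and hence at least $2^{k}$
independent sets, spanning sets, and flats.
This gives all the lower bounds.

A matroid has at least $r(M)$ hyperplanes, so $|(M,\Hy)|\leq\ell$ implies
$n\,r(M)\leq\ell$.
By~\eqref{binomial} with $a=2$, there are $2^{O(\ell^{1/2})}$ independent
sets, and this also bounds the numbers of bases, flats, and cyclic flats.
That settles row \Hy, and row \Ci\ follows by duality.

If there are $t$ non-spanning circuits, then there are at most
$2^{\min\{n,t\}}+1$ cyclic flats, since each one other than $E$ is a
union of non-spanning circuits.
As $\min\{n,t\}\leq(nt)^{1/2}$, this settles row \NSC, and dually row
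\DHy.
\end{proof}

The exponent $1/3$ comes from the following elementary bound, for which
we claim no novelty.

\begin{proposition}
\label{quadratic}
A connected matroid $M$ with $r(M^{*})=s$ has at least $s(s+1)/2$
circuits, and each element lies in at least $s$ of them.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear.
Let $e$ be any element and let $f$ be another.
By a theorem of Tutte (see~\cite[Theorem~4.3.1]{oxley}), $M/f$ or
$M\del f$ is connected.
The matroid $M/f$ has corank $s$, and each of its circuits has the form
$C-f$ for a circuit $C$ of $M$.
If it is connected, the total count and the count for $e$ follow by
induction.
Otherwise $M\del f$ is connected and has corank $s-1$.
Then $e$ lies in at least $s-1$ circuits avoiding $f$, and in at least
one containing $f$.
This proves the second assertion for every element, including $f$.
Hence in this last case $M$ has at least $s(s-1)/2+s$ circuits.
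\end{proof}

\begin{lemma}
The entries $1/3$ in Table~\ref{costs} are correct.
\end{lemma}

\begin{proof}
By duality we need only consider row \Ci.
Suppose that $|(M,\Ci)|\leq\ell$, and let $s$ be the largest corank of a
component of $M$.
Proposition~\ref{quadratic} gives $ns^{2}\leq2\ell$.
Every cocircuit lies in a component, and so has at most $s+1$ elements.
The number of hyperplanes is therefore at most
$n\sum_{j\leq s}\binom{n}{j}$, which is $2^{O(\ell^{1/3})}$
by~\eqref{binomial}.

For the lower bound take $M(K_{2,k})\oplus U_{0,1}$.
It has $2k+1$ elements and $\binom{k}{2}+1$ circuits.
Choosing one edge at each vertex on the side of size $k$ gives $2^{k}$
cocircuits.
Every hyperplane contains the loop, and so is dependent.
\end{proof}

\begin{lemma}
The entries \textup{Q} in Table~\ref{costs} are correct.
\end{lemma}

\begin{proof}
The subsets of a basis have distinct closures.
Thus $|(M,\Fl)|\leq\ell$ implies $r(M)\leq\log_{2}\ell$, and there are at
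most $(n+1)^{r(M)+1}=\ell^{O(\log\ell)}$ independent sets and circuits.

For the lower bound we adapt an example from~\cite{mayhew}.
For $k\geq3$, replace each element of $U_{k-1,k}$ by $2^{k}$ parallel
elements, and add a coloop.
The result has $k2^{k}+1$ elements and at most $2^{k+1}$ flats, so its
\Fl\ description has length $2^{O(k)}$.
It has at least $2^{k(k-1)}$ bases and at least $2^{k^{2}}$ non-spanning
circuits.
\end{proof}

Part~(ii) is now proved, and we turn to the negative half of part~(iii).
Flum and Grohe~\cite{flum} showed that counting the $k$-cliques of a
simple graph is $\#\mathrm{W}[1]$-complete.
Our hypothesis therefore says that this count cannot be found in time
$g(k)\nu^{O(1)}$, where $\nu$ is the number of vertices and $g$ is any
computable function.

Consider binary matroids given by a list of $n$ vectors in $\F^{d}$, with
repetitions and zero vectors allowed.
We call a count associated with such matroids \emph{easy} if it can be
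computed in time polynomial in $n+2^{d}$.
The description $(M,\Hy)$ can be found in this time, because every
hyperplane is the zero set of one of the $2^{d}$ linear functionals.
So any count that can be found in polynomial time from $(M,\Hy)$ is easy.

We encode cliques as linear maps.
Let $G$ be a simple graph with $\nu\geq2$ vertices, and identify its
vertices with elements of $\mathrm{GF}(2^{m})$, where
$\nu\leq2^{m}<2\nu$.
Regard $K=\mathrm{GF}(2^{m})^{2}$ as a vector space over $\F$, and put
$\phi(v)=(v,v^{3})$, as in the construction of BCH codes.
If $v\neq w$, then $\phi(v)+\phi(w)$ is non-zero and determines
$\{v,w\}$, since $v^{3}+w^{3}=(v+w)((v+w)^{2}+vw)$.

Let $U=\F^{k}$ have basis $u_{1},\ldots,u_{k}$.
Define sets $L_{u}\subseteq K$ by
\[
L_{0}=\{0\},\qquad L_{u_{i}}=\phi(V(G)),\qquad
L_{u_{i}+u_{j}}=\{\phi(v)+\phi(w): vw\in E(G)\}
\]
for $i\neq j$, and put $L_{u}=K$ for all other $u\in U$.
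A linear map $\alpha:U\to K$ is \emph{good} if $\alpha(u)\in L_{u}$ for
all $u$.
This happens exactly when $\alpha(u_{i})=\phi(v_{i})$ for distinct,
pairwise adjacent vertices $v_{1},\ldots,v_{k}$.
Hence the number $\sigma$ of good maps is $k!$ times the number of
$k$-cliques.

\begin{lemma}
\label{hardflats}
If $\hyp$, then counting flats is not easy, and neither is counting
cyclic flats.
\end{lemma}

\begin{proof}
For $D\subseteq U$, let $K_{D}=\{(u,y): u\in D,\ y\in L_{u}\}$.
Let $M_{D}$ consist of the vectors of $V=\F\times U\times K$ that are not
in $\{1\}\times K_{D}$.
Its flats correspond to the subspaces $W$ of $V$ that are spanned by
$W\cap E(M_{D})$.
Every vector of $V_{0}=\{0\}\times U\times K$ belongs to $M_{D}$.
So $W$ fails to be spanned precisely when $W-V_{0}$ is non-empty and lies
in $\{1\}\times K_{D}$.
The map $W\mapsto W-V_{0}$ is a bijection from the subspaces not
contained in $V_{0}$ to the non-empty affine subspaces of
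$\{1\}\times U\times K$.
Thus, if $a_{D}$ counts the non-empty affine subspaces of $U\times K$
inside $K_{D}$, the number of flats of $M_{D}$ is the number of subspaces
of $V$ minus $a_{D}$.

By inclusion--exclusion, $\sum_{D\subseteq U}(-1)^{|U-D|}a_{D}$ counts
the affine subspaces inside $K_{U}$ that project onto $U$.
As $L_{0}=\{0\}$, such a subspace meets $\{0\}\times K$ in exactly the
zero vector, and so is the graph of a linear map.
The sum therefore equals $\sigma$.
We have expressed $\sigma$ through the numbers of flats of $2^{2^{k}}$
matroids, each having $n\leq2^{d}\leq2^{k+3}\nu^{2}$.
So counting flats is not easy.

Doubling every element preserves the number of flats and makes them all
cyclic.
This proves the second assertion.
\end{proof}

Let $M^{(t)}$ be obtained from $M$ by taking $t$ copies of each vector.
We use this operation for interpolation, in the manner of Jaeger,
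Vertigan, and Welsh~\cite{jaeger}.
Write $i_{j}(M)$ for the number of independent sets of size $j$.

\begin{lemma}
\label{hardind}
If $\hyp$, then counting independent sets is not easy.
\end{lemma}

\begin{proof}
Suppose that it is easy.
The matroid $M^{(t)}$ has $\sum_{j}i_{j}(M)t^{j}$ independent sets, so by
interpolation it is easy to find every $i_{j}(M)$.

Let $\Lambda$ be the vector space over $\F$ with basis
$(\varepsilon_{u})_{u\in U}$, and let $R$ be the kernel of the linear map
$\Lambda\to U$ that sends $\varepsilon_{u}$ to $u$.
A tuple $y\in\prod_{u\in U}L_{u}$ defines a linear map
$\hat{y}:\Lambda\to K$ by $\hat{y}(\varepsilon_{u})=y_{u}$.
For a subspace $Q$ of $R$, let $\sigma(Q)$ count the tuples with
$Q\subseteq\ker\hat{y}$, and let $\tau(Q)$ count those with
$Q\cap\ker\hat{y}=\{0\}$.
The map $u\mapsto y_{u}$ is linear exactly when $R\subseteq\ker\hat{y}$,
so $\sigma(R)=\sigma$.
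If $\mu$ is the M\"obius function of the lattice of subspaces of $R$,
then
\[
\tau(Q)=\sum_{y}\ \sum_{Q'\subseteq Q\cap\ker\hat{y}}\mu(0,Q')
=\sum_{Q'\subseteq Q}\mu(0,Q')\,\sigma(Q').
\]
When $Q$ has dimension $q$, we have
$\mu(0,Q)=(-1)^{q}2^{\binom{q}{2}}\neq0$.
Hence this triangular system determines $\sigma$ from the numbers
$\tau(Q)$.

To find $\tau(Q)$, form the binary matroid in $(\Lambda/Q)\times K$ whose
ground set is the disjoint union of the $2^{k}$ classes
$\{\varepsilon_{u}+Q\}\times L_{u}$.
A tuple $y$ selects one element from each class, and the linear relations
among the selected vectors are exactly the members of
$Q\cap\ker\hat{y}$.
So $\tau(Q)$ is the number of independent sets of size $2^{k}$ that meet
every class.
It can be found by inclusion--exclusion from the values of $i_{2^{k}}$ on
the restrictions to unions of classes.
The number of subspaces and restrictions depends only on $k$, and each
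restriction has $n+2^{d}\leq g(k)\nu^{2}$ for a computable function $g$.
This contradicts the hypothesis.
\end{proof}

\begin{lemma}
\label{hardrest}
If $\hyp$, then it is not easy to count bases, spanning sets, circuits,
non-spanning circuits, or unions of circuits.
\end{lemma}

\begin{proof}
Let $M$ be given by $n$ vectors in $\F^{d}$.
We show that if any of the five counts were easy, then counting the
independent sets of $M$ would be easy too.

Add one further copy of each non-zero vector of $\F^{d}$ to $M^{(t)}$.
The resulting matroid has $\sum_{j\leq d}\gamma_{j}\,i_{j}(M)t^{j}$
bases, where
\[
\gamma_{j}=\frac{1}{(d-j)!}\prod_{h=j}^{d-1}(2^{d}-2^{h})>0.
\]
Interpolation recovers the $i_{j}(M)$, which deals with bases.
If $M$ has $s_{j}$ spanning sets of size $j$, then $M^{(t)}$ has
$\sum_{j}s_{j}(2^{t}-1)^{j}$ spanning sets.
Interpolation recovers the number $s_{r(M)}$ of bases, which deals with
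spanning sets.

Extend $M$ by a new element represented by $v\in\F^{d}$.
The circuits containing this element correspond to the independent sets
of $M$ whose sum is $v$.
Summing the increase in the number of circuits over all $v$ gives the
number of independent sets.
This deals with circuits.
Adding a coloop makes every circuit non-spanning, which deals with
non-spanning circuits.

Finally, let $\kappa(S)$ be the number of coloops of $M|S$, and put
\[
p(x,t)=\sum_{S\subseteq E}(x-1)^{|S|-\kappa(S)}(x-1-t)^{\kappa(S)}.
\]
A subset of $E(M^{(t)})$ that projects onto $S$ is a union of circuits
exactly when it contains at least two copies of each coloop of $M|S$.
So $M^{(t)}$ has $p(2^{t},t)$ unions of circuits.
The sequences $t\mapsto2^{at}t^{b}$, for $0\leq a,b\leq n$, form a basis
for the solutions of the linear recurrence with characteristic polynomial
$\prod_{a=0}^{n}(z-2^{a})^{n+1}$.
Hence the values $p(2^{t},t)$ for $1\leq t\leq(n+1)^{2}$ determine the
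coefficients of $p$, through a non-singular linear system whose entries
have polynomially many digits.
The number of independent sets of $M$ is $p(1,-1)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Only the negative half of~(iii) remains, so $\I$ is one of \Hy, \Ci,
\DHy, and \NSC.
For $\I=\Hy$, the relevant types $\J$ are \Fl, \CF, \Ind, \Ba, \Spn, \Ci,
and \NSC.
They are covered by Lemmas~\ref{hardflats}, \ref{hardind},
and~\ref{hardrest}.
The case $\I=\Ci$ follows by duality, where for $\J=\Fl$ we use the
result on unions of circuits.

Since $\Ci\leq\NSC$ and $\Hy\leq\DHy$, the only cases left are
$(\I,\J)=(\NSC,\Ci)$ and its dual.
Given $(M,\Ci)$, let $M'$ be the free extension of $M$ by an element $e$.
The circuits of $M'$ are those of $M$, together with the spanning
circuits $B\cup e$ for the bases $B$ of $M$.
Thus we can construct $(M',\NSC)$ in polynomial time, and the number of
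circuits of $M'$ tells us the number of bases of $M$.
We have just shown that the latter cannot be found from $(M,\Ci)$ in
polynomial time.
\end{proof}

\section{Matroid intersection}

Mayhew~\cite{mayhew} considered the following problem.

\problem{$3$-MATROID INTERSECTION}
{An integer $k$, and descriptions of type $\I$ of three matroids on the
same ground set.}
{Do the matroids have a common independent set of size $k$?}

He showed that it is in P when $\I\leq\Ba$, and that it is NP-complete
when $\Ci\leq\I$ or $\Hy\leq\I$.
The next theorem settles the two remaining cases.

\begin{theorem}
\textup{$3$-MATROID INTERSECTION} is in \textup{P} for \ty{Flats}.
It is \textup{NP}-complete for \ty{Cyclic Flats}, even if the cyclic
flats of each matroid form a chain.
\end{theorem}

\begin{proof}
Given the flats of $M_{1}$, $M_{2}$, and $M_{3}$, form an acyclic digraph
on the triples $(F_{1},F_{2},F_{3})$ in which $F_{i}$ is a flat of
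$M_{i}$.
For each $e\notin F_{1}\cup F_{2}\cup F_{3}$, add an arc from this triple
to the triple of flats $\cl_{M_{i}}(F_{i}\cup e)$.
A common independent set of size $k$ exists exactly when there is a
directed path of length $k$ starting at the triple of flats
$\cl_{M_{i}}(\emptyset)$.
This can be tested in polynomial time.

For \CF\ the problem is clearly in NP.
We reduce from the following NP-complete
problem~\cite[Problem~SP16]{garey}.

\problem{NUMERICAL $3$-DIMENSIONAL MATCHING}
{An integer $T$, and three lists $a^{i}_{1},\ldots,a^{i}_{m}$
$(i=1,2,3)$ of positive integers, with total sum $mT$.}
{Can the $3m$ entries be partitioned into triples of sum $T$, each having
one entry from each list?}

Let $E$ be the set of triples $e=(j_{1},j_{2},j_{3})$ for which
$a^{1}_{j_{1}}+a^{2}_{j_{2}}+a^{3}_{j_{3}}=T$.
We may assume that $E\neq\emptyset$.
Put $w_{i}(e)=a^{i}_{j_{i}}$ and
$\Gamma_{i}(e)=\{j: w_{i}(e)\leq a^{i}_{j}\}$.
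Let $M_{i}$ be the transversal matroid on $E$ in which $A$ is independent
when the sets $\Gamma_{i}(e)$, for $e\in A$, have distinct
representatives.

A solution of the matching problem is a common independent set of size
$m$.
Conversely, if $A$ is such a set, then there are bijections
$\pi_{i}:A\to\{1,\ldots,m\}$ with $w_{i}(e)\leq a^{i}_{\pi_{i}(e)}$.
Summing over $i$ and $e$ gives $mT$ on both sides, so each of these
inequalities is an equality.
The triples $(\pi_{1}(e),\pi_{2}(e),\pi_{3}(e))$ then form a solution.

It remains to construct the descriptions.
For fixed $i$, the sets $\Gamma_{i}(e)$ form a chain.
Let $C$ be a circuit of $M_{i}$, and choose $f\in C$ with $\Gamma_{i}(f)$
largest.
Hall's theorem gives $|\Gamma_{i}(f)|=|C|-1$, so
$\cl(C)=\{e:\Gamma_{i}(e)\subseteq\Gamma_{i}(f)\}$.
As $f$ varies over $E$, sets of this form make up a chain.
A non-empty cyclic flat is a union of closures of circuits, and so it
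belongs to this chain.
We can therefore find $(M_{i},\CF)$ in polynomial time by testing at most
$|E|+1$ sets.
\end{proof}

\section{Detecting minors}

Let $N$ be a fixed matroid.

\problem{DETECTING AN $N$-MINOR}
{$(M,\I)$.}
{Is some minor of $M$ isomorphic to $N$?}

Mayhew~\cite{mayhew} showed that this problem is in P when $\I\leq\Ci$ or
$\I\leq\Hy$.
His algorithm guesses a bounded number of circuits that cover the
elements to be contracted.
We make the same guess for the non-spanning circuits, and then search for
the remaining elements.

For $W\subseteq E$, say that $X\subseteq E-W$ is \emph{free over $W$} if
every non-spanning circuit of $M$ contained in $W\cup X$ is contained in
$W$.
Subsets of free sets are free.

\begin{lemma}
\label{free}
Fix an integer $s$.
Given $(M,\NSC)$, a set $W$, and an integer $m\geq0$ with
$|W|+m\leq r(M)+s$, we can in polynomial time find an $m$-element set
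that is free over $W$, or decide that there is none.
\end{lemma}

\begin{proof}
Suppose that such a set exists, and let $X$ be one whose elements have
the least sum.
For $x\notin W\cup X$, let $\mathcal{C}_{x}$ be the set of non-spanning
circuits contained in $W\cup X\cup x$ but not in $W$.
Each of them contains $x$.

First suppose that some $\mathcal{C}_{x}$ has members $C$ and $C'$ with
$C\cap X\neq C'\cap X$, say $z\in X\cap(C-C')$.
Strong circuit elimination gives a circuit in $(C\cup C')-x$ that
contains $z$.
As $X$ is free, this circuit is spanning, and so it contains $r(M)+1$
elements of $W\cup X$.
Hence $X$ consists of $(C\cup C')-(W\cup x)$ and fewer than $s$ further
elements.
There are only polynomially many sets of this form, and we test them all.

Now suppose that, for each $x$, all members of $\mathcal{C}_{x}$ meet $X$
in the same set.
Scan $E-W$ in increasing order, keeping an element whenever the set of
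kept elements remains free, and stopping once $m$ have been kept.
We claim that this procedure returns $X$.
If not, then at its first disagreement with $X$ it keeps some
$x\notin X$.
So $\{z\in X: z<x\}\cup x$ is free, and $X$ has an element greater than
$x$.
If $\mathcal{C}_{x}$ is empty, let $z$ be any such element.
Otherwise, the freeness just noted shows that the set in which the
members of $\mathcal{C}_{x}$ meet $X$ has an element greater than $x$,
and we let $z$ be that element.
In both cases $(X-z)\cup x$ is free, contrary to the choice of $X$.
\end{proof}

\begin{theorem}
For every fixed $N$, \textup{DETECTING AN $N$-MINOR} is in \textup{P} for
\ty{Non-Spanning Circuits} and for \ty{Dependent Hyperplanes}.
\end{theorem}

\begin{proof}
By duality we may assume that we are given $(M,\NSC)$.
Let $s=|E(N)|$.
We try every $s$-element set $A$, every set $W$ that is the union of $A$
and at most $s$ non-spanning circuits, and every $m\geq0$ with
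$|W|+m\leq r(M)+s$.
Whenever Lemma~\ref{free} supplies a free set $X'$ of size $m$, we test
whether $(M/((W-A)\cup X'))|A$ is isomorphic to $N$.
This takes polynomial time, and a successful test exhibits an $N$-minor.

Conversely, suppose that $(M/B)|A\cong N$, where we may take $B$ to be
independent and disjoint from $A$.
Then $A\cup B$ has size at most $r(M)+s$ and nullity at most $s$.
Choose a maximal sequence of non-spanning circuits of $M$ inside
$A\cup B$, none contained in the union of its predecessors.
Each increases the nullity of the union, so there are at most $s$ of
them.
Let $W$ be the union of $A$ and these circuits.
By maximality, $X=B-W$ is free over $W$.
The algorithm considers this $A$ and $W$ with $m=|X|$, and finds some
free set $X'$ of size $m$.

A subset of $W\cup X$, or of $W\cup X'$, is independent exactly when it
has at most $r(M)$ elements and contains none of the non-spanning
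circuits inside $W$.
So any bijection $W\cup X\to W\cup X'$ that fixes each element of $W$ is
an isomorphism between the two restrictions.
Since $B=(W-A)\cup X$, the test succeeds.
\end{proof}

\section{Open problems}

Theorem~\ref{main}(i) does not give polynomial delay for eight of the
conversions.
In particular, we do not know whether the hyperplanes of a matroid can be
listed with delay polynomial in the length of its list of circuits.

The binary matroids in our hardness proofs have logarithmic rank in terms
of $n+2^{d}$, so their counts can be found in quasi-polynomial time.
We do not know whether counting bases from $(M,\Ci)$ is $\#$P-hard, or
whether it can always be done in quasi-polynomial time.

Finally, \ty{Cyclic Flats} is now the only one of the ten types for which
the complexity of DETECTING AN $N$-MINOR is undecided.

\end{document}
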